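\documentclass[10pt, leqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\trace}{trace}
\newcommand{\Real}[1]{\mathbf{R}^{#1}}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}

\title{A short proof of the ABP inequality for singular submanifolds of bounded mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive M.\ Santilli's ABP inequality for $(m,h)$ sets of arbitrary codimension, with a smaller constant, from Alexandrov's theorem on convex functions and Fubini's theorem. The proof needs no curvature theory for closed sets, no rectifiability and no coarea formula.
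\end{abstract}

\section{Introduction}

This note gives an elementary proof of the ABP (Alexandrov-Bakelman-Pucci) inequality in arbitrary codimension which is the main result of \cite{San18}.

The inequality concerns the following sets, which are due to White \cite{Whi16}.

\begin{Definition}\label{mh}
Let $1 \leq m \leq n$ be integers, $h \geq 0$ and $\Omega \subseteq \Real{n+1}$ open. A relatively closed set $\Gamma \subseteq \Omega$ is an \emph{$(m,h)$ subset of $\Omega$} if
\begin{equation*}
\trace_{m} \Der^{2} f(z) \leq h |\nabla f(z)|
\end{equation*}
whenever $z \in \Gamma$, $f$ is of class $\mathscr{C}^{2}$ near $z$, $\nabla f(z) \neq 0$ and $z$ is a local maximum point of $f|\Gamma$. Here $\trace_{m}$ denotes the sum of the $m$ smallest eigenvalues.
\end{Definition}

Examples are the supports of $m$ dimensional varifolds without boundary whose mean curvature is bounded by $h$, and the sets where the areas of a sequence of such varifolds blow up; see \cite[2.6, 2.8]{Whi16}.

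To state the result, let $\Gamma$ be relatively closed in the cylinder $\mathscr{C}_{1}(0) = \mathbf{U}^{n}(0,1) \times \mathbf{R}$, let $a > 0$ and let $C \subseteq \mathbf{B}^{n}(0,1)$ be closed. The touching set $A_{a}(\Gamma;C)$ consists of the pairs $(z,\eta)$ such that some paraboloid of opening $a$ with center in $C$ touches $\overline{\Gamma}$ from above at $z$ and has upward unit normal $\eta$ there. Its image under $(z,\eta) \mapsto z'$ is $A'_{a}(\Gamma;C)$. For $z \in \overline{\Gamma}$ we put
\begin{equation*}
N(z) = \mathbf{S}^{n} \cap \{ \eta : \mathbf{U}^{n+1}(z + r\eta, r) \cap \overline{\Gamma} = \varnothing \textrm{ for some $r > 0$} \},
\end{equation*}
and the stratum $\Gamma^{(m)}$ is the set of $z \in \Gamma$ for which the linear span of $N(z)$ has dimension exactly $n+1-m$. Finally we abbreviate
\begin{equation*}
\Lambda = m(1+4a^{2})^{1/2} + h(4a + a^{-1}).
\end{equation*}

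\begin{Theorem}[ABP estimate, arbitrary codimension]\label{ABP}
Let $\Gamma$ be an $(m,h)$ subset of $\mathscr{C}_{1}(0)$ of finite, or just $\sigma$-finite, $\Haus{m}$ measure. Let $a > 0$, let $C \subseteq \mathbf{B}^{n}(0,1)$ be closed and assume $\varnothing \neq A_{a}(\Gamma;C) \subseteq \Gamma \times \mathbf{S}^{n}$.

Then\footnote{We prove this with the lower integral on the right, so the measurability of the integrand and of $\Gamma^{(m)}$ plays no role.}
\begin{equation*}
\Haus{n}(C) \leq \Big(4a + \frac{1}{a}\Big)^{n-m} \Lambda^{m} \int_{\Gamma^{(m)}} \Haus{n-m}\{ \eta : (z,\eta) \in A_{a}(\Gamma;C) \} \, d\Haus{m}z.
\end{equation*}
\end{Theorem}

This contains Santilli's theorem \cite[1.2]{San18}, including its constant, because
\begin{equation*}
4a + \frac{1}{a} \leq 4\Big(1 + a + \frac{1}{a}\Big), \qquad \Lambda \leq m + (2m+4h)a + \frac{h}{a} \leq (2m+4h)\Big(1 + a + \frac{h}{a}\Big).
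\end{equation*}
The same argument, together with the area formula, gives the inequality for hypersurfaces \cite[1.3]{San18}.

\begin{Corollary}[ABP estimate, codimension 1]\label{ABP1}
If $m = n$, then under the hypotheses of \ref{ABP}, of which the one on the measure of $\Gamma$ may be omitted,
\begin{equation*}
\Haus{n}(C) \leq \Lambda^{n} (1+4a^{2})^{1/2} \Haus{n}(A'_{a}(\Gamma;C)).
\end{equation*}
\end{Corollary}

For graphs of viscosity solutions this kind of estimate is due to Savin \cite[2.1]{Sav07}; see also the earlier work of Cabr\'e \cite{Cab97}. For the weak Harnack inequality that follows from it we refer to \cite[1.5]{San18}.

We now compare our proof with the existing one. Following Savin, Santilli estimates the Jacobian of the vertex map, which sends a touching pair $(z,\eta)$ to the center of its paraboloid. This map is defined on part of the normal bundle of $\Gamma$. He therefore needs the rectifiability of that bundle and of the strata, principal curvatures for arbitrary closed sets and a coarea formula involving them \cite{San17, MS19}. He then obtains a Lusin $(N)$ condition and a bound for the trace of the second fundamental form by studying the level sets of the distance function \cite[2.3]{San18}. The later account \cite{San19} of these last two facts uses the same machinery, and we know of no other proof of the inequality.

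We differentiate instead the map $Z$ going the other way, from a center to a contact point. Its domain is $\Real{n}$ and its horizontal part is a subgradient of a convex function, so it is differentiable almost everywhere however irregular $\Gamma$ may be. An explicit test function in \ref{mh} shows that $\Der Z$ is bounded below by $\Lambda^{-1}$ on some $m$ plane (\ref{expansion}). Slicing $C$ parallel to such planes and using Fubini's theorem twice bounds $\Haus{n}(C)$ by the measures of the fibers of $Z$ (\ref{slicing}). A count of dimensions shows that only the fibers over $\Gamma^{(m)}$ contribute.

Several ingredients are borrowed. Representing contact points as gradients of a convex function is standard in optimal transport. For submanifolds and varifolds see \cite{BE22}, \cite[1.1]{HX26} and \cite[\S 2.2]{San26}, where however the Jacobians are computed on normal bundles of $\mathscr{C}^{2}$ submanifolds. Our test function combines the classical fact that Legendre duality inverts Hessians (see \cite{Cro77}) with the exponentiation usual in barrier arguments (cf.\ \cite[7.1]{Whi16}). Lemma \ref{slicing} is a weak form of the coarea formula \cite[p.~300]{Fed78} invoked in \cite{San19}. We prove it directly, by a decomposition in the style of \cite[3.2.2]{Fed69}.

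\paragraph*{Notation.} Open and closed balls in $\Real{k}$ are written $\mathbf{U}^{k}(x,r)$ and $\mathbf{B}^{k}(x,r)$, the inner product is $\bullet$, and an $m$ plane is an $m$ dimensional linear subspace. We split $z \in \Real{n+1}$ as $z = (z', z_{n+1})$ with $z' \in \Real{n}$. The paraboloids of center $x$ and opening $a$ are the functions $P(y) = \frac{a}{2}|y-x|^{2} + t$ with $t \in \mathbf{R}$. Such a $P$ touches $\overline{\Gamma}$ from above at $z \in \overline{\Gamma}$ if $w_{n+1} \leq P(w')$ for all $w \in \overline{\Gamma}$, with equality for $w = z$. The lower integral $\int_{*}$ of a nonnegative function is the supremum of the integrals of its nonnegative Borel minorants.

\section{The contact map}\label{contact}

In this section $a > 0$, and $\Gamma \subseteq \mathscr{C}_{1}(0)$ is a nonempty relatively closed set on which $z_{n+1}$ is bounded above. For $x \in \Real{n}$ and $z \in \Real{n+1}$ we define
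\begin{equation*}
F(x,z) = x \bullet z' - \tfrac{1}{2}|z'|^{2} + a^{-1} z_{n+1}, \qquad u(x) = \max \{ F(x,z) : z \in \overline{\Gamma} \}.
\end{equation*}
The maximum exists because the sets $\overline{\Gamma} \cap \{ z : z_{n+1} \geq t \}$ are compact, and $u$ is convex because $F$ is affine in $x$. Since $aF(x,z) = z_{n+1} - \frac{a}{2}|z'-x|^{2} + \frac{a}{2}|x|^{2}$, the maximum points are precisely the points where a paraboloid of center $x$ and opening $a$ touches $\overline{\Gamma}$ from above. For each $x$ we choose one of them arbitrarily and call it $Z(x)$.

Let $z$ be any maximum point for $x$, and let $\nu = (a(x-z'),1)$, an upward normal of the paraboloid at $z$. Expanding $F(x+v,z+w) \leq u(x+v)$ we get
\begin{equation}\label{basic}
a^{-1} \nu \bullet w - \tfrac{1}{2}|w'|^{2} + v \bullet w' \leq u(x+v) - u(x) - z' \bullet v
\end{equation}
whenever $v \in \Real{n}$ and $z + w \in \overline{\Gamma}$. The case $w = 0$ says that $z'$ is a subgradient of $u$ at $x$. As $|\nu| \geq 1$, the case $v = 0$ gives $|\nu|^{-1}\nu \bullet w \leq \frac{a}{2}|w|^{2}$. This means that $\overline{\Gamma}$ misses the open ball of radius $a^{-1}$ about $z + a^{-1}\nu/|\nu|$, so
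\begin{equation}\label{ball}
\nu/|\nu| \in N(z).
\end{equation}

Apart from basic measure theory, the proof of \ref{ABP} quotes only the following classical result; see \cite[\S 6.4]{EG92}.

\begin{Theorem}[Alexandrov]\label{Alexandrov}
If $u : \Real{n} \rightarrow \mathbf{R}$ is convex, then for $\Leb{n}$ a.e.\ $x$ the gradient $\nabla u(x)$ exists and there is a symmetric positive semidefinite matrix $M$ with
\begin{equation*}
u(x+v) = u(x) + \nabla u(x) \bullet v + \tfrac{1}{2} Mv \bullet v + o(|v|^{2}) \quad \textrm{as $v \to 0$}.
\end{equation*}
\end{Theorem}

We call such a point $x$ \emph{regular}. At a regular point $\nabla u(x) = Z(x)'$, since $Z(x)'$ is a subgradient.

\begin{Lemma}\label{derivative}
If $x$ is regular, then $Z$ is differentiable at $x$ and
\begin{equation*}
(\Der Z(x)v)' = Mv, \quad \eta \bullet \Der Z(x)v = 0 \qquad \textrm{for $v \in \Real{n}$ and $\eta \in N(Z(x))$}.
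\end{equation*}
\end{Lemma}

\begin{proof}
We recall the standard argument for differentiating a subgradient. Fix $\delta > 0$. For $|e| = \delta|v|$, the inequality $Z(x+v)' \bullet e \leq u(x+v+e) - u(x+v)$ and \ref{Alexandrov} give
\begin{equation*}
\big(Z(x+v)' - Z(x)' - Mv\big) \bullet e \leq \tfrac{1}{2}\|M\|\delta^{2}|v|^{2} + o(|v|^{2}),
\end{equation*}
uniformly in $e$. Hence $|Z(x+v)' - Z(x)' - Mv| \leq \frac{1}{2}\|M\|\delta|v| + o(|v|)$. As $\delta$ is arbitrary, $y \mapsto Z(y)'$ has differential $M$ at $x$. The remaining coordinate
\begin{equation*}
Z(y)_{n+1} = a\big(u(y) - y \bullet Z(y)' + \tfrac{1}{2}|Z(y)'|^{2}\big)
\end{equation*}
is then differentiable at $x$ too.

If $\eta \in N(Z(x))$, then for some $r > 0$ the function $y \mapsto |Z(y) - Z(x) - r\eta|^{2}$ attains its minimum at $x$, because $Z$ takes values in $\overline{\Gamma}$. Its differential at $x$ vanishes, which is the last assertion.
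\end{proof}

The next theorem is the only place where \ref{mh} is used.

\begin{Theorem}\label{expansion}
If $\Gamma$ is an $(m,h)$ subset of $\mathscr{C}_{1}(0)$, $x \in \mathbf{B}^{n}(0,1)$ is regular and $Z(x) \in \Gamma$, then there is an $m$ plane $V \subseteq \Real{n}$ such that
\begin{equation*}
|v| \leq \Lambda \, |\Der Z(x)v| \quad \textrm{for $v \in V$}.
\end{equation*}
\end{Theorem}

\begin{proof}
Put $z = Z(x)$, $\nu = (a(x-z'),1)$ and $\lambda = m + h|\nu|/a$. Since $|\nu|^{2} \leq 1 + 4a^{2}$, we have $\lambda|\nu| \leq \Lambda$.

Let $\epsilon > 0$ and $M_{\epsilon} = M + \epsilon I$. For small $v$ the right side of \eqref{basic} is at most $\frac{1}{2}M_{\epsilon}v \bullet v$. Choosing $v = M_{\epsilon}^{-1}w'$ we obtain
\begin{equation*}
g(w) := \nu \bullet w + \tfrac{a}{2}\big(M_{\epsilon}^{-1}w' \bullet w' - |w'|^{2}\big) \leq 0
\end{equation*}
for all small $w$ with $z + w \in \Gamma$. Thus the function $f(z+w) = \epsilon \exp(g(w)/\epsilon)$, restricted to $\Gamma$, has a local maximum at $z$. It satisfies $\nabla f(z) = \nu \neq 0$ and
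\begin{equation*}
\Der^{2}f(z)(w,w) = a\big(q(w) - |w'|^{2}\big), \quad \textrm{where} \quad q(w) = M_{\epsilon}^{-1}w' \bullet w' + \frac{(\nu \bullet w)^{2}}{a\epsilon}.
\end{equation*}
By \ref{mh} there is an $m$ plane $T_{\epsilon} \subseteq \Real{n+1}$ on which the trace of $\Der^{2}f(z)$ is at most $h|\nu|$. The trace of $q$ on $T_{\epsilon}$ is then at most $\lambda$. As $q \geq 0$, it follows that $q(w) \leq \lambda|w|^{2}$ for $w \in T_{\epsilon}$, and the same bound holds for each of the two terms of $q$. With the Cauchy-Schwarz inequality $(v \bullet w')^{2} \leq (M_{\epsilon}^{-1}w' \bullet w')(M_{\epsilon}v \bullet v)$ this yields
\begin{equation*}
(\nu \bullet w)^{2} \leq a\epsilon\lambda|w|^{2}, \qquad (v \bullet w')^{2} \leq \lambda|w|^{2} \, M_{\epsilon}v \bullet v
\end{equation*}
for $w \in T_{\epsilon}$ and $v \in \Real{n}$. Along some sequence $\epsilon \to 0$ the planes $T_{\epsilon}$ converge to an $m$ plane $T$, and
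\begin{equation}\label{limit}
\nu \bullet w = 0, \quad (v \bullet w')^{2} \leq \lambda|w|^{2} \, Mv \bullet v \qquad \textrm{for $w \in T$, $v \in \Real{n}$}.
\end{equation}

Let $V$ be the projection of $T$ along $\nu$ onto $\Real{n}$. It consists of the vectors $v$ with $(v,0) = w - w_{n+1}\nu$ for some $w \in T$. Both $w$ and $\Der Z(x)v$ are orthogonal to $\nu$, by \eqref{limit}, \eqref{ball} and \ref{derivative}. Therefore
\begin{equation*}
v \bullet w' = (v,0) \bullet w = |w|^{2}, \qquad Mv \bullet v = (v,0) \bullet \Der Z(x)v = w \bullet \Der Z(x)v.
\end{equation*}
The first identity shows that $w \mapsto v$ is injective, so $\dim V = m$. Inserting both identities in \eqref{limit} gives $|w| \leq \lambda|\Der Z(x)v|$. Finally,
\begin{equation*}
|v| \leq |w'| + |w_{n+1}||\nu'| \leq |\nu||w| \leq \Lambda \, |\Der Z(x)v|. \qedhere
\end{equation*}
\end{proof}

\section{Proof of \ref{ABP} and \ref{ABP1}}

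In the following lemma $Z$ is an arbitrary map and $\Lambda$ an arbitrary positive number.

\begin{Lemma}\label{slicing}
Suppose $1 \leq m \leq n$, $\Gamma \subseteq \Real{n+1}$ is a Borel set of $\sigma$-finite $\Haus{m}$ measure, $E \subseteq \Real{n}$ is $\Leb{n}$ measurable and $Z : \Real{n} \rightarrow \Real{n+1}$ maps $E$ into $\Gamma$. Suppose also that at each $x \in E$ the map $Z$ is differentiable and $|v| \leq \Lambda|\Der Z(x)v|$ for all $v$ in some $m$ plane, which may depend on $x$.

Then
\begin{equation*}
\Leb{n}(E) \leq \Lambda^{m} \int_{*} \Haus{n-m}(E \cap Z^{-1}\{z\}) \, d\Haus{m}z.
\end{equation*}
\end{Lemma}

\begin{proof}
Fix $L > \Lambda$ and a dense sequence $V_{1}, V_{2}, \ldots$ of $m$ planes in $\Real{n}$, and let $\pi_{i}$ be the orthogonal projection onto $V_{i}^{\perp}$. For positive integers $i, j$ let $E_{i,j}$ be the set of $x \in E$ such that
\begin{equation*}
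|y-x| \leq L|Z(y) - Z(x)| + j|\pi_{i}(y-x)| \quad \textrm{for all $y \in \mathbf{U}^{n}(x,1/j)$}.
\end{equation*}
These sets are closed relative to $E$, because $Z$ is continuous at the points of $E$. They also cover $E$. Indeed, given $x \in E$, by density there is $i$ with $L|\Der Z(x)v| > 1$ for all unit vectors $v \in V_{i}$. By compactness, the minimum of $L|\Der Z(x)v| + j|\pi_{i}(v)|$ over all unit vectors $v \in \Real{n}$ exceeds $1$ for some $j$. Differentiability at $x$ then gives $x \in E_{i,j}$ for all large $j$.

By inner regularity, $\Leb{n}$ almost all of $E$ is thus the union of a countable disjoint family of compact sets $K$, each contained in some $E_{i,j}$ and of diameter less than the corresponding $1/j$. Fix such $K$, $i$, $j$ and let $K_{t} = K \cap \pi_{i}^{-1}\{t\}$ for $t \in V_{i}^{\perp}$. For $x, y \in K_{t}$ we have $|y-x| \leq L|Z(y) - Z(x)|$, whence $\Haus{m}(K_{t}) \leq L^{m}\Haus{m}(Z[K_{t}])$. We apply Fubini's theorem first to $K$, and then to the compact set
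\begin{equation*}
\{ (Z(x), \pi_{i}(x)) : x \in K \} \subseteq \Gamma \times V_{i}^{\perp},
\end{equation*}
where the two factors carry the $\sigma$-finite measures $\Haus{m}$ and $\Haus{n-m}$. We find that $\phi_{K}(z) = \Haus{n-m}(\pi_{i}[K \cap Z^{-1}\{z\}])$ is a Borel function and
\begin{align*}
\Leb{n}(K) & = \int_{V_{i}^{\perp}} \Haus{m}(K_{t}) \, d\Haus{n-m}t \\
& \leq L^{m} \int_{V_{i}^{\perp}} \Haus{m}(Z[K_{t}]) \, d\Haus{n-m}t = L^{m} \int_{\Gamma} \phi_{K} \, d\Haus{m}.
\end{align*}
The compact sets $K \cap Z^{-1}\{z\}$ are disjoint and orthogonal projections do not increase $\Haus{n-m}$, so $\sum_{K}\phi_{K}(z) \leq \Haus{n-m}(E \cap Z^{-1}\{z\})$. It remains to sum over $K$ and let $L$ decrease to $\Lambda$.
\end{proof}

\begin{proof}[Proof of \ref{ABP}]
Since $A_{a}(\Gamma;C) \neq \varnothing$, the set $\Gamma$ is nonempty and lies below a paraboloid, so Section \ref{contact} applies. Since $A_{a}(\Gamma;C) \subseteq \Gamma \times \mathbf{S}^{n}$, we have $Z[C] \subseteq \Gamma$. Let $E$ be the set of regular points in $C$, and put
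\begin{equation*}
E_{z} = E \cap Z^{-1}\{z\}, \qquad A_{z} = \{ \eta : (z,\eta) \in A_{a}(\Gamma;C) \}.
\end{equation*}
By \ref{Alexandrov}, \ref{derivative}, \ref{expansion} and \ref{slicing},
\begin{equation}\label{fibers}
\Haus{n}(C) = \Leb{n}(E) \leq \Lambda^{m} \int_{*} \Haus{n-m}(E_{z}) \, d\Haus{m}z.
\end{equation}

The center of a paraboloid of opening $a$ with upward unit normal $\eta$ at $z$ is $z' + \eta'/(a\eta_{n+1})$. Hence $E_{z}$ is contained in the image of $A_{z}$ under this function of $\eta$. For $\eta, \zeta \in A_{z}$ we have $\eta_{n+1}, \zeta_{n+1} \geq (1+4a^{2})^{-1/2}$, so
\begin{equation*}
\bigg| \frac{\eta'}{\eta_{n+1}} - \frac{\zeta'}{\zeta_{n+1}} \bigg| = \frac{|\zeta_{n+1}(\eta' - \zeta') - (\eta_{n+1} - \zeta_{n+1})\zeta'|}{\eta_{n+1}\zeta_{n+1}} \leq (1+4a^{2})|\eta - \zeta|.
\end{equation*}
Consequently
\begin{equation}\label{normals}
\Haus{n-m}(E_{z}) \leq (4a + a^{-1})^{n-m} \Haus{n-m}(A_{z}).
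\end{equation}

In view of \eqref{fibers} and \eqref{normals}, it suffices to show that $z \in \Gamma^{(m)}$ whenever $\Haus{n-m}(E_{z}) > 0$. For such $z$ choose $x \in E_{z}$; then $z = Z(x) \in \Gamma$. By \ref{derivative} the set $N(z)$ is orthogonal to the image of $\Der Z(x)$, which has dimension at least $m$ by \ref{expansion}. So $N(z)$ spans at most $n+1-m$ dimensions. On the other hand, $A_{z} \subseteq N(z)$ by \eqref{ball} and $\Haus{n-m}(A_{z}) > 0$ by \eqref{normals}, while the unit vectors of an $n-m$ dimensional subspace form an $\Haus{n-m}$ null set (the empty set if $m = n$). So $N(z)$ spans exactly $n+1-m$ dimensions.
\end{proof}

\begin{Remark}
The hypothesis on the measure of $\Gamma$ entered only through the second application of Fubini's theorem in \ref{slicing}. It cannot be dropped when $m < n$. The disc $\Gamma = \mathbf{U}^{n}(0,1) \times \{0\}$ is then an $(m,0)$ subset of $\mathscr{C}_{1}(0)$ with $\Gamma^{(m)} = \varnothing$, and the inequality fails for $C = \mathbf{B}^{n}(0,1/2)$.
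\end{Remark}

\begin{proof}[Proof of \ref{ABP1}]
Let $E$ be as above, and for $x \in E$ let $M$ and $\nu$ be as in the proof of \ref{expansion}. By \ref{derivative} and \eqref{ball} we have $\Der Z(x)v = (Mv, -\nu' \bullet Mv)$, so the product of the singular values of $\Der Z(x)$ is $|\nu| \det M$. By \ref{expansion} each of them is at least $\Lambda^{-1}$. Hence
\begin{equation*}
\det M \geq \Lambda^{-n}(1+4a^{2})^{-1/2}.
\end{equation*}
In particular $M$ is positive definite, so $u$ is not affine on any segment starting at $x$. A convex function is affine between two points with the same gradient. Therefore the map $x \mapsto Z(x)'$, which equals $\nabla u$ on $E$, is injective on $E$. It is differentiable at every point of $E$ and sends $E$ into $A'_{a}(\Gamma;C)$. The area formula \cite[3.1.8, 3.2.3]{Fed69} now gives
\begin{equation*}
\Haus{n}(A'_{a}(\Gamma;C)) \geq \int_{E} \det M \, d\Leb{n} \geq \Lambda^{-n}(1+4a^{2})^{-1/2}\Haus{n}(C). \qedhere
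\end{equation*}
\end{proof}

\end{document}
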